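\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\rk{\operatorname{rk}}
\newcommand\Refl{\mathrm{Ref}}

\begin{document}
\title{Ordering Reflection by Comparing Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D60, 03E45 (Primary); 03E10, 03E15.}

\begin{abstract}
Aguilera proved that the finite iterations of $\Sigma^1_1$- and $\Pi^1_1$-reflection, compared by their least witnesses, form a prewellordering of length $\omega^\omega$. We give a short proof of this theorem.

Kleene's normal form attaches a tree to each $\Pi^1_1$ sentence over a countable level of $L$. The two transfer theorems on which the result rests follow directly from comparing the ranks of these trees. Gandy ordinals, stability, and non-standard models are not needed.
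\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An ordinal $\alpha$ has a reflection property if the statements of some prescribed form that hold in $L_\alpha$, the $\alpha$th level of the constructible universe, already hold at earlier levels. Ordinals with such properties arise as closure ordinals of inductive definitions (see Aczel and Richter \cite{AcRi74}). This note concerns the order in which the iterations of the two simplest second-order reflection properties first appear.

A \emph{$\Sigma^1_1$ sentence} has the form $\exists U_1\dots\exists U_n\,\psi$, where $\psi$ is first-order in $\in$ and the class variables $U_i$, and may contain sets as parameters. The \emph{$\Pi^1_1$ sentences} are defined dually. We write $\alpha\models\phi$ if the parameters of $\phi$ lie in $L_\alpha$ and $\phi$ is true in $L_\alpha$, with class variables ranging over all subsets of $L_\alpha$. We call $\alpha$ \emph{$\Sigma^1_1$-reflecting on} a class $X$ if, for all $\Sigma^1_1$ sentences $\phi$,
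\[\alpha\models\phi \quad\text{implies}\quad \exists\beta\in X\cap\alpha\ (\beta\models\phi),\]
and likewise for $\Pi^1_1$.

Aanderaa \cite{Aa74} proved that the first $\Pi^1_1$-reflecting ordinal precedes the first $\Sigma^1_1$-reflecting one. Other proofs can be found in Simpson \cite{Si78} and in Gostanian and Hrbacek \cite{GoHr79}. Aguilera \cite{Ag21} extended the comparison to arbitrary finite iterations.

\begin{definition}
A \emph{linear pattern} is a finite word in the letters $\sigma$ and $\pi$. Every ordinal is $\varnothing$-reflecting, where $\varnothing$ is the empty word. An ordinal is \emph{$\sigma s$-reflecting} (respectively, \emph{$\pi s$-reflecting}) if it is $\Sigma^1_1$-reflecting (respectively, $\Pi^1_1$-reflecting) on the $s$-reflecting ordinals. The least $s$-reflecting ordinal is denoted by $|s|$. The \emph{linear reflection order} compares $s$ and $t$ by comparing $|s|$ and $|t|$.
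\end{definition}

\begin{definition}
Each linear pattern can be written in exactly one way as
\[s=\sigma^{n_k}\pi\cdots\pi\sigma^{n_1}\pi\sigma^{n_0},\qquad k,n_0,\dots,n_k\geq 0.\]
We put $o(s)=\omega^{n_0}+\omega^{n_1}+\dots+\omega^{n_k}$.
\end{definition}

\begin{theorem}[Aguilera]\label{main}
The ordinal $|s|$ exists for every linear pattern $s$, and
\[|s|\leq|t|\quad\text{if and only if}\quad o(s)\leq o(t).\]
The linear reflection order is therefore a prewellordering of length $\omega^\omega$.
\end{theorem}

For instance,
\[|\pi|<|\pi\pi|<\dots<|\sigma|=|\sigma\pi|<|\pi\sigma|<\dots<|\sigma\pi\sigma|<\dots<|\sigma\sigma|.\]

The only earlier proof known to us is the original one. It translates reflection into stability, using the theorems of Aczel--Richter and of Barwise--Gandy--Moschovakis \cite{BGM}. It then studies the supremum of the $\alpha$-recursive wellorderings inside illfounded models of set theory, using Ville's theorem and Gostanian's characterization of the Gandy ordinals \cite{Go79}. We replace this analysis with one observation: a $\Sigma^1_1$ sentence can guess an enumeration of $L_\alpha$, and relative to that enumeration the $\Pi^1_1$ sentences are prewellordered by embeddability of their trees. Each of the two transfer theorems then takes a few lines, and Theorem \ref{main} follows from a single identity and ordinal subtraction.

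Much is owed to earlier work. The assignment $o$, the strategy of proving transfer theorems, and the statements of Theorem \ref{first} and Lemma \ref{absorb} come from \cite{Ag21}, whose results we number as in the arXiv version. Theorem \ref{second} is a common generalization of Theorems 26 and 31 there. The use of prewellorderings in this subject goes back to Aanderaa. The choice of a least counterexample in Theorem \ref{first} is the idea of the proof in \cite{Si78}, which is also adapted in \cite{Ag21}. Our comparison of trees is the textbook construction of a $\Pi^1_1$ norm, and the proof of Theorem \ref{second} is modelled on the derivation of the reduction property from a norm (see Moschovakis \cite[4B]{Mo09}). Apart from its finite values, $o$ agrees with Beklemishev's assignment of ordinals to words in two modalities \cite{Be04}. No result of \cite{Ag21} is assumed below.

\medskip
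\noindent\textbf{Convention.} As in \cite{Ag21}, reflection is considered among the ordinals $\alpha$ which are countable and \emph{locally countable}, meaning that every $\beta<\alpha$ is countable in $L_\alpha$. We check in Section \ref{SectRemarks} that this has no effect on the ordinals $|s|$.

\section{Trees and Definability}\label{SectTrees}
A \emph{tree} is a nonempty set of finite sequences of natural numbers which is closed under initial segments. We use three classical facts.
\begin{enumerate}
\item[(F1)] An ordinal which reflects all first-order sentences with parameters is admissible and greater than $\omega$. One first-order sentence expresses over $L_\alpha$ that $\alpha$ is admissible and greater than $\omega$ \cite{AcRi74}.
\item[(F2)] If $\alpha>\omega$ is admissible and $T\in L_\alpha$ is a wellfounded tree, then the rank function of $T$ belongs to $L_\alpha$ \cite[Chapter V]{Ba75}.
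\item[(F3)] (Kleene's normal form.) For every $\Pi^1_1$ relation $P(E,n)$, where $E\subseteq\omega^2$ and $n\in\omega$, there are trees $T(E,n)$, recursive in $E$ uniformly in $E$ and $n$, such that $P(E,n)$ holds if and only if $T(E,n)$ is wellfounded \cite[4A]{Mo09}.
\end{enumerate}

Let $A$ be the set of countable, locally countable, admissible ordinals above $\omega$. For $X\subseteq A$, let $\sigma X$ and $\pi X$ be the sets of those $\alpha\in A$ which are, respectively, $\Sigma^1_1$- and $\Pi^1_1$-reflecting on $X$. Define
\[[\varnothing]=A,\qquad [\sigma s]=\sigma[s],\qquad [\pi s]=\pi[s].\]
By (F1), every reflecting ordinal is in $A$, and membership in $A$ is expressed by a first-order sentence, which may be conjoined to any sentence being reflected. Hence, for $s\neq\varnothing$, the set $[s]$ consists exactly of the $s$-reflecting ordinals.

We code a sentence by its G\"odel number together with its tuple of parameters. Thus, for $\alpha\in A$, a sentence belongs to $L_\alpha$ just when its parameters do, and sentences can themselves serve as parameters. Fix a parameter-free contradiction $\bot$.

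Let $\alpha\in A$. An \emph{enumeration} of $L_\alpha$ is a bijection $e:\omega\to L_\alpha$; it gives a copy $E=\{(m,n):e(m)\in e(n)\}$ of the membership relation. Truth of $\Pi^1_1$ formulas in $(\omega,E)$ is a $\Pi^1_1$ relation of $E$, the G\"odel number, and the parameters. So (F3) assigns to each $\Pi^1_1$ sentence $\phi\in L_\alpha$ a tree $T_e(\phi)$ such that
\[\alpha\models\phi\quad\text{if and only if}\quad T_e(\phi)\text{ is wellfounded.}\]
This tree is first-order definable from $\phi$ over $(L_\alpha,\in,e)$, by a formula which does not depend on $\alpha$ or $e$.

\begin{definition}
For $\Pi^1_1$ sentences $\phi,\psi\in L_\alpha$, we write $\phi\leq_e\psi$ if there is a map $f:T_e(\phi)\to T_e(\psi)$ such that $u\subsetneq v$ implies $f(u)\subsetneq f(v)$.
\end{definition}

Both ``$e$ is an enumeration of the universe'' and ``$f$ witnesses $\phi\leq_e\psi$'' are first-order statements over $L_\alpha$ about the classes $e$ and $f$.

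\begin{lemma}\label{compare}
The relation $\leq_e$ is a prewellordering of the $\Pi^1_1$ sentences in $L_\alpha$. Its greatest elements are exactly the sentences which are false in $L_\alpha$.
\end{lemma}
\begin{proof}
Let $\rk T$ be the rank of the root of $T$, or $\infty$ if $T$ is illfounded. It suffices to recall why a map $f:S\to T$ as above exists if and only if $\rk S\leq\rk T$. If $T$ has an infinite branch, send each node of $S$ to the node of the same length on that branch. Suppose $T$ is wellfounded. If $f$ exists, then $S$ is wellfounded and $\rk_S(u)\leq\rk_T(f(u))$ by induction. Conversely, if $\rk S\leq\rk T$, then $f$ can be built level by level, starting at the root and maintaining this inequality.
\end{proof}

\begin{definition}
A set $X\subseteq A$ is \emph{local} if a single first-order formula without parameters defines $X\cap\alpha$ over $L_\alpha$ for every $\alpha\in A$.
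\end{definition}

\begin{lemma}\label{local}
If $X$ is local, there is a first-order formula $\Refl_X$ such that, for all $\alpha\in A$ and all $\Sigma^1_1$ or $\Pi^1_1$ sentences $\phi\in L_\alpha$,
\[\alpha\models\Refl_X(\phi)\quad\text{if and only if}\quad\exists\beta\in X\cap\alpha\ (\beta\models\phi).\]
Moreover, $\sigma X$ and $\pi X$ are local. In particular, every $[s]$ is local.
\end{lemma}
\begin{proof}
Let $\beta<\alpha$ be in $A$ and let $\phi\in L_\beta$ be $\Pi^1_1$. By local countability, $L_\alpha$ contains an enumeration $e$ of $L_\beta$, and with it the tree $T_e(\phi)$. By (F2), $\beta\models\phi$ if and only if $L_\alpha$ satisfies ``for some enumeration $e$ of $L_\beta$, the tree $T_e(\phi)$ has a rank function.'' Negation takes care of $\Sigma^1_1$ sentences. Thus the relation $\beta\models\phi$ is uniformly first-order over $L_\alpha$. The formula $\Refl_X$ and the definitions of $\sigma X\cap\alpha$ and $\pi X\cap\alpha$ are obtained from this relation and $X\cap\alpha$ by quantifying over elements of $L_\alpha$. Finally, $A$ is local by (F1).
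\end{proof}

\begin{lemma}\label{exist}
Every $[s]$ is nonempty.
\end{lemma}
\begin{proof}
Take $\alpha<\gamma$ in $A$ with $L_\alpha\prec L_\gamma$; any two levels below $\omega_1^L$ which are elementary in $L_{\omega_1^L}$ will do. Suppose $X$ is local and $\alpha\in X$. If $\phi$ is $\Sigma^1_1$ or $\Pi^1_1$ and $\alpha\models\phi$, then $\gamma\models\Refl_X(\phi)$, and so $\alpha\models\Refl_X(\phi)$. Hence $\alpha\in\sigma X\cap\pi X$. By induction, $\alpha\in[s]$ for all $s$.
\end{proof}

\section{Two Transfer Theorems}\label{SectTransfer}
The operations $\sigma$ and $\pi$ are monotone. Reflecting a sentence twice, if necessary, shows that for all $X\subseteq A$,
\begin{equation}\label{twice}
\sigma(X\cup\sigma X)\subseteq\sigma X\qquad\text{and}\qquad\pi\pi X\subseteq\pi X.
\end{equation}
In particular, $\sigma^nX\subseteq\sigma X$ for $n\geq1$. The next two theorems describe how the operations interact.

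\begin{theorem}\label{first}
Let $X$ be local and let $Y\subseteq A$. Then:
\begin{enumerate}
\item[(a)] $\sigma Y\cap\pi X\subseteq\sigma(Y\cap\pi X)$;
\item[(b)] $\sigma X\subseteq\sigma(X\cap\pi X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta(x)$ be the formula
\begin{quote}
there is an enumeration $e$ of the universe such that $x\leq_e\chi$ for every $\Pi^1_1$ sentence $\chi$ with $\neg\Refl_X(\chi)$.
\end{quote}
It is $\Sigma^1_1$, since the witnessing maps, one for each $\chi$, can be given as the sections of a single class. Suppose $\beta\in A$ and $\phi\in L_\beta$ is a $\Pi^1_1$ sentence false in $L_\beta$. By Lemma \ref{compare}, $\phi\leq_e\chi$ then just says that $\chi$ is false in $L_\beta$. Therefore,
\begin{equation}\label{key}
\text{if $\phi$ is false in $L_\beta$, then}\quad \beta\models\theta(\phi)\iff\beta\in\pi X.
\end{equation}

(a) Let $\alpha\in\sigma Y\cap\pi X$ and let $\xi$ be a $\Sigma^1_1$ sentence true in $L_\alpha$. By \eqref{key}, $\alpha\models\xi\wedge\theta(\bot)$. This sentence reflects to some $\beta\in Y\cap\alpha$, and $\beta\in\pi X$ by \eqref{key} again.

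(b) Let $\alpha\in\sigma X$ and let $\xi$ be a $\Sigma^1_1$ sentence true in $L_\alpha$. Fix an enumeration $e$ of $L_\alpha$. Among the $\Pi^1_1$ sentences in $L_\alpha$ which hold at no ordinal in $X\cap\alpha$ (one of them is $\bot$), let $\phi$ be $\leq_e$-least. Then $\alpha\models\xi\wedge\theta(\phi)$, and this sentence reflects to some $\beta\in X\cap\alpha$. By its choice, $\phi$ is false in $L_\beta$. So $\beta\in\pi X$ by \eqref{key}.
\end{proof}

\begin{theorem}\label{second}
For every $X\subseteq A$, we have $\pi\sigma X\subseteq\pi X\cup\sigma X$.
\end{theorem}
\begin{proof}
Suppose $\alpha\in\pi\sigma X$ belongs to neither $\pi X$ nor $\sigma X$. Then there are $\Pi^1_1$ sentences $\phi,\psi\in L_\alpha$ such that:
\begin{enumerate}
\item[(i)] in $L_\alpha$, $\phi$ is true and $\psi$ is false;
\item[(ii)] in every $L_\gamma$ with $\gamma\in X\cap\alpha$ and $\phi,\psi\in L_\gamma$, $\phi$ is false and $\psi$ is true.
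\end{enumerate}
By (i) and Lemma \ref{compare}, $L_\alpha$ satisfies the $\Pi^1_1$ sentence $\neg\exists e\,(\psi\leq_e\phi)$, where $e$ ranges over enumerations of the universe. Reflect it to some $\beta\in\sigma X\cap\alpha$. Since $L_\beta$ has an enumeration $e$ and $\leq_e$ is total, $L_\beta$ satisfies the $\Sigma^1_1$ sentence $\exists e\,(\phi\leq_e\psi)$. Reflect this in turn to some $\gamma\in X\cap\beta$. By (ii), in $L_\gamma$ a false sentence is now $\leq_e$ a true one, contrary to Lemma \ref{compare}.
\end{proof}

\section{Linear Patterns}\label{SectLinear}
The following identity is the counterpart for patterns of the equation $\omega^n+\omega^m=\omega^m$, where $n<m$.

\begin{lemma}\label{absorb}
If $n<m$ and $v$ is empty or begins with $\pi$, then $[\sigma^m\pi\sigma^nv]=[\sigma^mv]$.
\end{lemma}
\begin{proof}
We may assume $m=n+1$, as further copies of $\sigma$ can be applied to both sides. Put $Y=[v]$ and $Z=\sigma^nY$. We must show that $\sigma^{n+1}\pi Z=\sigma^{n+1}Y$.

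The set $Z$ is local. Applying Theorem \ref{first}(b) once and Theorem \ref{first}(a) $n$ times,
\[\sigma^{n+1}Y=\sigma Z\subseteq\sigma(\sigma^nY\cap\pi Z)\subseteq\sigma^{n+1}(Y\cap\pi Z)\subseteq\sigma^{n+1}\pi Z.\]

For the converse, note that $\pi Y\subseteq Y$, by \eqref{twice} and the hypothesis on $v$. It follows that $\pi Z\subseteq Y\cup\sigma Y$. This is immediate if $n=0$; otherwise $Z\subseteq\sigma Y$, and Theorem \ref{second} gives
\[\pi Z\subseteq\pi\sigma Y\subseteq\pi Y\cup\sigma Y\subseteq Y\cup\sigma Y.\]
So $\sigma\pi Z\subseteq\sigma Y$ by \eqref{twice}, and it remains to apply $\sigma^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ordinals $|s|$ exist by Lemma \ref{exist}. By Cantor's normal form theorem, the values of $o$ are exactly the nonzero ordinals below $\omega^\omega$. These have order type $\omega^\omega$, so it suffices to prove the following two implications.

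\smallskip
\emph{If $o(s)=o(t)$, then $[s]=[t]$ and $|s|=|t|$.} Write $s=\sigma^{n_k}\pi\cdots\pi\sigma^{n_0}$. If $n_i<n_{i+1}$ for some $i$, delete the block $\pi\sigma^{n_i}$ that follows $\sigma^{n_{i+1}}$. This leaves $o(s)$ unchanged, and by Lemma \ref{absorb} it leaves $[s]$ unchanged. After finitely many deletions we have $n_0\geq\dots\geq n_k$, so that the word is determined by the Cantor normal form of $o(s)$. Hence $s$ and $t$ reduce to the same word, and $[s]=[t]$. As $\varnothing$ is the only pattern with value $1$, it follows that $|s|=|t|$.

\smallskip
\emph{If $o(s)<o(t)$, then $|s|<|t|$.} By ordinal subtraction, there is a pattern $u$ with
\[o(t)=o(s)+o(u)=o(u\pi s).\]
By the first implication, $|t|=|u\pi s|$. An ordinal reflecting on $X$ lies above some element of $X$, so every $u\pi s$-reflecting ordinal lies above an $s$-reflecting one. Thus $|s|<|t|$.
\end{proof}

\section{Concluding Remarks}\label{SectRemarks}
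We first justify the claim made about our convention.

\begin{proposition}
The ordinals $|s|$ are the same if reflection is considered among all ordinals.
\end{proposition}
\begin{proof}
Let $\gamma\in A$ be least such that $L_\alpha\prec L_\gamma$ for some $\alpha\in A\cap\gamma$. The proof of Lemma \ref{exist} shows that $|s|<\gamma$ for every $s$. Whether an ordinal is $s$-reflecting does not depend on larger ordinals. So, by (F1), it is enough to see that every admissible $\lambda$ with $\omega<\lambda<\gamma$ is locally countable. If not, then $\kappa=\omega_1^{L_\lambda}$ exists and is below $\lambda$. The usual Skolem hull and condensation arguments, carried out in $L_\lambda$, show that $\kappa\in A$ and that $L_\alpha\prec L_\kappa$ for some $\alpha\in A\cap\kappa$. This contradicts the minimality of $\gamma$.
\end{proof}

Aguilera also considers patterns built with conjunctions, for which $[s\wedge t]=[s]\cap[t]$. Lemmas \ref{local} and \ref{exist} extend to these, since local sets are closed under intersection. His theorem that the linear patterns are cofinal among all patterns needs only Theorem \ref{first}(b).

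\begin{proposition}[Aguilera]
For every pattern $s$, possibly with conjunctions, there is an $n$ such that $|s|<|\sigma^{n+1}|$.
\end{proposition}
\begin{proof}
Say that $n$ \emph{bounds} $s$ if $\sigma W\subseteq\sigma(W\cap[s])$ for every local $W\subseteq[\sigma^n]$. In that case all larger numbers bound $s$ too, and taking $W=[\sigma^n]$ gives $[\sigma^{n+1}]\subseteq[\sigma s]$. This inclusion shows both that $|s|<|\sigma^{n+1}|$ and that $n+1$ bounds $\sigma s$.

It now suffices to see by induction that every pattern has a bound. Clearly $0$ bounds $\varnothing$. A common bound for $s$ and $t$ bounds $s\wedge t$: apply the definition to $W$ and then to $W\cap[s]$. Finally, a bound for $s$ bounds $\pi s$, because Theorem \ref{first}(b) with $X=W\cap[s]$ gives
\[\sigma W\subseteq\sigma X\subseteq\sigma(X\cap\pi X)\subseteq\sigma(W\cap[\pi s]).\qedhere\]
\end{proof}

We have not treated the finer results of \cite{Ag21} on degrees of stability and on ranks in the order with conjunctions; Theorem \ref{main} does not depend on them.

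\end{document}
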